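# A Model of Mesons for Weak Decays to All Orders in the Operator Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lagrangian of pseudoscalar mesons with CKM spurions was recently proposed for weak decays of heavy mesons, and its operators have been classified at dimension six. In $B$ decays its derivative expansion has no small parameter, so the status of its predictions has been unclear. We study its two-body amplitudes at arbitrary operator dimension. The operators contain no quark masses. Nevertheless, those of dimension at most $2k+8$ reproduce, through the meson masses alone, every $B$ decay amplitude allowed through order $k$ in $SU(3)$ breaking. Dimension $2k+6$ suffices for final states made of $\pi$, $K$ and $D$ mesons. For these states we find all sum rules at dimension six with physical masses, identify the one that is an artifact of the truncation, and show that only isospin survives at dimension eight. With $\eta$, $\eta'$ and $\eta_c$ included, only isospin survives at dimension fourteen. Charm is different: in $D\to PP$ exactly one further relation, $\mathcal M(D^0\to K^0\bar K^0)=0$, holds at every dimension. It conflicts with experiment, and one additional spurion removes it.

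## 1 Introduction

Hadronic weak decays of heavy mesons depend on long-distance QCD, and much of what is known about them comes from approximate symmetries. Heavy hadron $\chi$-PT [3] combines chiral and heavy quark symmetry when the light mesons are soft. Flavor $SU(3)$ relates amplitudes at any recoil, either through reduced matrix elements [4] or through topological diagrams [5]. Its breaking is included by inserting the strange quark mass [6–8].

Chakraborty, Mahajan and Roy [1] proposed to describe these decays by local operators built from light, heavy-light and heavy-heavy pseudoscalar fields, with the CKM elements as spurions. They tabulated current-current operators of dimension six and checked isospin relations among the amplitudes. Chakrabortty, Chakraborty and Karmakar [2] then used the Hilbert series to obtain a non-redundant basis with four fields and two derivatives. They applied it to two- and three-body $B$ decays, and reported identities beyond the known flavor relations.

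Both classifications stop at two derivatives. A derivative in a $B$ decay is of order $m_B$, so the omitted operators are not suppressed, and Ref. [1] accordingly regards its Lagrangian as a model. One would like to know which relations survive the omitted operators, and how large an error the truncation makes.

In this work we answer both questions for two-body decays. A three-point vertex depends on momenta only through the three masses. Higher derivatives therefore either shift a coupling or probe the mass splittings inside a multiplet. Related observations underlie the geometric formulation of the SMEFT [9] and the hard-pion treatment of $B\to DP$ [10]. Our main step is to show that, for $b$ decays, the splittings generate *every* insertion of the strange quark mass. This is not automatic, and it fails for charm.

We go beyond Refs. [1, 2] in three respects:

(a) We treat operators of every dimension and bound the truncation error by a power of $SU(3)$ breaking.

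(b) We give the complete, basis-independent sum rules for $B$ decays to $\pi$, $K$ and $D$ mesons at dimensions six and eight.

(c) We find all relations that survive at every dimension in two-body $B$ decays and in $D\to PP$.

These are statements about which amplitudes the model can produce. We do not calculate its coefficients.

Sec. 2 defines the model, and Sec. 3 matches it to broken $SU(3)$. Sec. 4 derives the sum rules, Sec. 5 discusses three applications, and Sec. 6 concludes. The operators are constructed in Appendix A.

## 2 The meson model at arbitrary operator dimension

This section fixes the fields, operators and masses. The fields of Ref. [1] fit into one $5\times5$ matrix,

$$
M=\begin{pmatrix}\Sigma&\Phi\\ \Phi_c&\Sigma_H\end{pmatrix},\qquad
\Sigma=\frac{f_\pi}{2}U,\qquad U=e^{i\phi},\qquad
\Sigma_H=\mathrm{diag}(\Lambda_c,\Lambda_b)+iP_H .
\tag{2.1}
$$

Here $f_\pi\phi/2$ is the light nonet, $P_H$ contains $\eta_c$, $B_c$ and $\eta_b$, and $\Lambda_{c,b}\neq0$. Once the invariants are formed, one sets $\Phi_c\to H$ and $\Phi\to H^\dagger$, where $H$ contains the $D$ and $\bar B$ triplets.

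The CKM spurion $Q$ has light and heavy blocks $Q_{qq},Q_{qQ},Q_{Qq},Q_{QQ}$. Under

$$
G=[U(3)\times U(2)]_L\times[U(3)\times U(2)]_R
\tag{2.2}
$$

we have $M\to g_LMg_R^\dagger$ and $Q\to g_LQg_L^\dagger$.

An *operator* is a Lorentz scalar, polynomial in the blocks of $M$, $M^\dagger$ and their derivatives, and linear in one block of $Q$ and one of $Q^\dagger$. Its dimension is the number of fields plus the number of derivatives.

Every operator we construct is $G$-invariant. Our sum rules use only $SU(3)_L\times SU(3)_R$ and heavy flavor conservation. The results therefore hold for the subgroups of $G$ used in either Ref. [1] or Ref. [2]. We keep operators containing $\Box M$, since on shell they give meson masses, which are neither small nor degenerate.

The $b$ decays fall into four sectors with independent couplings, with $q=d,s$:

| Transition | $b\to c\bar uq$ | $b\to u\bar cq$ | $b\to c\bar cq$ | $b\to u\bar uq$ |
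|---|---|---|---|---|
| Spurions | $Q_{qq},Q_{QQ}^\dagger$ | $Q_{qQ},Q_{Qq}^\dagger$ | $Q_{qQ},Q_{QQ}^\dagger$ | $Q_{qq},Q_{Qq}^\dagger$ |

We treat one sector at a time and write $\hat{\mathcal M}$ for the coefficient of its CKM factor. Leg $0$ is the initial meson $B^-$, $\bar B_d$ or $\bar B_s$. Legs $1$ and $2$ are light mesons, $D$, $\bar D$ or $\eta_c$.

As in Ref. [1], the amplitude is the on-shell cubic vertex. There are no pole graphs, because parity forbids a strong vertex of three pseudoscalars. A weak tadpole can be cancelled by an operator linear in $\Sigma_H\Phi^\dagger$, which has no cubic term.

We denote by $V_d$ the complex span of the amplitudes from operators of dimension at most $d$. To accommodate strong phases, the coefficients must be read as those of an effective vertex, with only the CKM factors conjugated in the antiparticle decay.

Isospin is taken to be exact. Let $\sigma=\mathrm{diag}(0,0,1)$, and let $\langle\cdots\rangle$ denote a trace. The squared-mass operator on a light flavor matrix $P$ is

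$$
\hat m^2P=m_\pi^2P+\beta\{\sigma,P\}+\gamma\big(\sigma\langle P\rangle+\mathbb 1\langle\sigma P\rangle\big)+\mathbb 1\big(a_0\langle P\rangle+a_c\,\eta_c\big).
\tag{2.3}
$$

In addition $\hat m^2\eta_c=m_{cc}^2\eta_c+a_c\langle P\rangle$, and $\hat m^2=m_{B,D}^2+\beta_{B,D}\,\sigma$ on the heavy-light triplets. This form includes the $\eta_8$–$\eta_0$–$\eta_c$ mixing of Ref. [1] and can reproduce all the isospin-averaged masses.

The parameters $\beta,\gamma,\beta_B,\beta_D$ are proportional to $\epsilon\propto m_s-m_{u,d}$. We need $\beta=m_K^2-m_\pi^2$, $\beta_B$, $\beta_D$ and $2\beta+3\gamma$ to be nonzero. The last condition says that $\eta_8$ and $\eta_0$ mix.

Finally, define

$$
w=p_1\cdot p_2=\tfrac12\big(\hat m_0^2-\hat m_1^2-\hat m_2^2\big),
\tag{2.4}
$$

which is positive in every $B$ decay channel.

## 3 Consistency with broken $SU(3)$ in $B$ decays

We first recall what flavor symmetry allows in QCD, and then show that the model produces the same amplitudes.

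### 3.1 Amplitudes in QCD

The standard expansion [6–8] about the $SU(3)$-symmetric point is

$$
\mathcal M_{\rm QCD}=\sum_{j=0}^k\epsilon^j\,t_j+\mathcal O(\epsilon^{k+1}).
\tag{3.1}
$$

Here $t_j$ is an $SU(3)$ invariant, linear in the weak spurions and in each meson, of degree at most $j$ in $\sigma$. Eq. (3.1) is our only assumption about QCD.

The numbers of upper and lower light indices are equal. By the first fundamental theorem of invariant theory [11], such invariants are then spanned by complete index contractions. These are the *diagrams*

$$
\langle QX\rangle\langle Q^\dagger Y\rangle\prod_a\langle Z_a\rangle,\qquad
\langle QXQ^\dagger Y\rangle\prod_a\langle Z_a\rangle ,
\tag{3.2}
$$

where $X,Y,Z_a$ are products of the meson flavor matrices $P_r$, with each leg used once. We call $X$ and $Y$ *open lines* (they may be empty) and the $Z_a$ *loops*. Each contracted index is a *segment*, and is specified to be light, $c$ or $b$. Since $\eta_c$ is a singlet, we always draw it as a one-meson loop.

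An *insertion* $\sigma_i$ places $\sigma$ on segment $i$. Let $S_k$ be the span of the diagrams with at most $k$ insertions, symmetrized in the final mesons. Thus $t_j\in S_j$.

Call a segment *inert* if it is heavy or is attached to a $u$ leg of the weak vertex. An insertion on an inert segment gives zero. In a $b$ decay three of the four weak legs are $b$, $c$ or $u$, so **every open line has an inert end**.

A two-body diagram has five segments, at least two of them inert. Since $\sigma^2=\sigma$, the spaces $S_k$ stop growing at $k=3$. In $S_3$ each light segment can be projected separately on strange or non-strange flavors, so $S_3$ is the space of all amplitudes allowed by isospin.

### 3.2 Amplitudes in the meson model

The vacuum in Eq. (2.1) preserves $SU(3)_V$. Hence an operator with $2k$ derivatives gives a sum of terms $F(\hat m_0^2,\hat m_1^2,\hat m_2^2)\,t$, where $t\in S_0$ and $F$ is a polynomial of degree at most $k$. Let $N_k$ be the span of such terms. We claim that

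$$
N_k=S_k .
\tag{3.3}
$$

Each $\hat m_r^2$ adds at most one insertion, so $N_k\subseteq S_k$.

For the converse, first consider a light two-meson loop. By Bose symmetry, a loop with one insertion can be replaced by $\langle\sigma\{P_1,P_2\}\rangle$. A loop with two insertions equals $\langle\sigma P_1\rangle\langle\sigma P_2\rangle$. We make these replacements, work with unsymmetrized tensors, and symmetrize at the end.

We use induction on $k$, the case $k=0$ being trivial. At fixed $k$ we use a second induction on the number of legs that are not one-meson loops. Take a diagram with $k$ insertions and remove one of them, leaving $t'\in S_{k-1}=N_{k-1}$. Then $\hat m_r^2t'\in N_k$ for each leg $r$.

Suppose leg $r$ lies between segments $i$ and $j$ and is not a one-meson loop. The mass operators of Sec. 2 give

$$
\hat m_r^2t'=\beta_r(\sigma_i+\sigma_j)\,t'+(\text{terms in }S_{k-1})+(\text{terms}\propto\gamma),
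\tag{3.4}
$$

where $\beta_r$ is $\beta$, $\beta_B$ or $\beta_D$. The $\gamma$ terms have at most $k$ insertions and move leg $r$ into a loop of its own. They lie in $N_k$ by the second induction. Therefore

$$
\sigma_it'\equiv-\sigma_jt'\pmod{N_k}.
\tag{3.5}
$$

An insertion can thus be moved past a meson at the cost of a sign. There are three cases.

1. *The insertion is on an open line, or on a loop with a heavy segment.* Use Eq. (3.5) to move it to an inert segment, where it vanishes.
2. *It is on a light one-meson loop.* Eq. (2.3) gives $\hat m_r^2t'=(2\beta+3\gamma)\sigma_it'$ plus terms in $S_{k-1}$, so $\sigma_it'\in N_k$.
3. *It is on a light two-meson loop.* The diagram is then $(\sigma_i+\sigma_j)t'$, which lies in $N_k$ by Eq. (3.5).

The initial meson is attached to the $b$ leg, so there are no longer loops. This proves Eq. (3.3). Each step divides by one splitting of order $\epsilon$ and adds one insertion. The coefficients needed to produce $\epsilon^jt_j$ therefore stay finite as $\epsilon\to0$.

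Chiral symmetry does not allow every polynomial $F$, since a soft pion must decouple from certain lines. Appendix A.1 shows that $wF\,t$ is always allowed. It is the vertex of an operator with $2+2\deg F$ derivatives and at most six fields. Four fields suffice if $t$ has no one-meson loop, and such loops vanish on $\pi$, $K$ and $D$ states. With Eq. (3.3), we obtain our main result:

$$
\boxed{\;w\,S_k\subseteq V_{2k+8},\qquad\text{and}\qquad w\,S_k\subseteq V_{2k+6}\ \text{ for }\pi,K,D\text{ final states}.\;}
\tag{3.6}
$$

The operator $w$ is invertible at $\epsilon=0$, and its $\mathcal O(\epsilon)$ part adds one insertion. Hence $w^{-1}\mathcal M_{\rm QCD}$ also has an expansion of the form (3.1). Applying Eq. (3.6) to it has three consequences.

1. The couplings of dimension at most $2k+8$ can be chosen so that, in all channels at once,
$$
\mathcal M_{\rm model}=\mathcal M_{\rm QCD}+\mathcal O(\epsilon^{k+1}).
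\tag{3.7}
$$
The final mesons need not be soft.
2. A linear relation obeyed by all these operators holds in QCD up to $\mathcal O(\epsilon^{k+1})$, provided its coefficients stay finite as $\epsilon\to0$.
3. $V_{14}=S_3$. From dimension fourteen on, the isospin relations are the only linear relations among two-body $B$ amplitudes.

For $\pi,K,D$ final states, $2k+8$ can be replaced by $2k+6$ in the first two statements.

### 3.3 Neutral currents, $B_c$ and multi-body decays

Eq. (3.1) uses only the $SU(3)_V$ structure of the Hamiltonian. QCD penguin and dipole operators are triplets, like $b\to c\bar cq$. Electroweak penguins are sums of a triplet and the $b\to u\bar uq$ structure. Eq. (3.7) therefore covers the full Standard Model Hamiltonian once we add a copy of the $b\to u\bar uq$ sector with CKM factor $V_{tb}V_{tq}^*$.

The proof of Eq. (3.3) also applies to $b$ decays of the $B_c$. Its field $\Sigma_H$ has a vacuum value, which we remove with an extra $\Box$. This raises the dimensions in Eq. (3.6) by two.

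Now take $n$ final mesons that do not include both a kaon and an antikaon. A light loop carries no net strangeness, so it contains no kaons and $\sigma_it'=\sigma_jt'$ along it. Eq. (3.5) then gives $\sigma_it'\in N_k$, and Eq. (3.3) holds for any $n$.

In Appendix A.1 we may replace $w$ by $\prod_{r=1}^n(p_0\cdot p_r)$ times any polynomial in the momentum invariants. The contact terms then include this nonvanishing product times every polynomial amplitude allowed by isospin and Bose symmetry. No other linear identity among these contact amplitudes survives at all dimensions.

## 4 Sum rules at dimensions six and eight

For final states made of $\pi$, $K$ and $D$ mesons we can determine $V_6$ and $V_8$ exactly. Let $(X_d,X_s)$ be $(\pi^+,K^+)$ or $(D^+,D_s^+)$, and let $(Y_d,Y_s)$ be $(\pi^-,K^-)$ or $(D^-,D_s^-)$.

In each sector, the relations obeyed by all operators of dimension at most six are generated by isospin, by

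$$
\begin{aligned}
\hat{\mathcal M}(\bar B_d\to X_dY_d)+\hat{\mathcal M}(\bar B_s\to X_sY_s)
={}&\hat{\mathcal M}(\bar B_d\to X_dY_s)+\hat{\mathcal M}(\bar B_s\to X_sY_d)\\
&+\hat{\mathcal M}(\bar B_d\to X_sY_s)+\hat{\mathcal M}(\bar B_s\to X_dY_d),
\end{aligned}
\tag{4.1}
$$

and by

$$
\frac{\hat{\mathcal M}(\bar B_d\to K^+K^-)}{m_{B_d}^2-2m_K^2}=\frac{\hat{\mathcal M}(\bar B_s\to\pi^+\pi^-)}{m_{B_s}^2-2m_\pi^2}.
\tag{4.2}
$$

At dimension eight only isospin remains. Table 1 gives the counts.

| Final state | Sector | $\dim V_6$ | $\dim S_1$ | $\dim V_8$ (isospin) |
|---|---|---|---|---|
| $DP$ | $c\bar uq$ | 8 | 8 | 9 |
| $\bar DP$ | $u\bar cq$ | 11 | 11 | 12 |
| $D\bar D$ | $c\bar cq$ | 6 | 6 | 7 |
| $D\bar D$ | $u\bar uq$ | 9 | 9 | 10 |
| $PP$ | $c\bar cq$ | 5 | 6 | 7 |
| $PP$ | $u\bar uq$ | 11 | 12 | 13 |

*Table 1: Numbers of independent amplitudes, with $P=\pi,K$.*

Eq. (4.1) is the known $U$-spin rule for four doublets, valid through first order [12]. The values 8 and 11 for $\dim S_1$ in the first two rows agree with Ref. [13]. What is new is Eq. (4.2), the completeness of the list, and its collapse at dimension eight. Any further linear relation among these channels, found from a subset of the dimension-six operators, is violated by another operator of dimension at most six.

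### 4.1 The relations hold

An operator of dimension at most six has at most two derivatives, unless it has only two fields. In that case all derivatives can be moved onto $H$. They give a function of $m_0^2$, which takes only two values. So $F$ is always linear in the squared masses, and $V_6\subseteq S_1$.

The channels in Eq. (4.1) admit two contractions of the $d$ and $s$ indices. In the first, the spectator enters $X$ and the weak $q$ leg enters $Y$. In the second, the spectator meets the $q$ leg and $X$ is joined to $Y$.

Call their coefficients $f_{ij}$ and $g_{ij}$, where $i,j=0,1$ give the strangeness of the two segments in the order just named. The six amplitudes in Eq. (4.1) are, in order,

$$
f_{00}+g_{00},\quad f_{11}+g_{11},\quad f_{01},\quad f_{10},\quad g_{01},\quad g_{10}.
$$

In $S_1$ both $f$ and $g$ are affine in $i,j$, which proves Eq. (4.1).

In Eq. (4.2), $\bar B_q$ decays to mesons made of the other two light flavors. We may therefore restrict $U$ to the $SU(2)$ acting on those flavors. The field $H_q$ is a singlet under both chiral $SU(2)$ groups. The weak spurion is either a singlet or the left-handed projector $\Pi_u$ on $u$.

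Right-handed invariance makes the light part of the operator a function of $L_\mu=U\partial_\mu U^\dagger$. After integration by parts, the only possibilities with at most two derivatives are

$$
1,\qquad\langle L_\mu L^\mu\rangle,\qquad\langle\Pi_uL_\mu L^\mu\rangle=\tfrac12\langle L_\mu L^\mu\rangle,\qquad\langle\Pi_u\,\partial^\mu L_\mu\rangle .
$$

The quadratic term of $\partial^\mu L_\mu$ is $\frac12[\phi,\Box\phi]$, which vanishes for two mesons of equal mass. The amplitude is therefore a constant times $w$. By $SU(3)_V$ the constant is the same for $q=d$ and $q=s$, which proves Eq. (4.2).

### 4.2 There are no others

Consider first $DP$, $\bar DP$ and $D\bar D$. Their diagrams have at most two non-inert segments. If both are strange, the diagram either contains an $s\bar s$ meson or contributes only to $\bar B_s\to X_sY_s$. So $S_1$ has codimension one in the isospin space and is defined by Eq. (4.1).

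Appendix A.2 realizes every linear $F$ at dimension six for all these diagrams but one. The exception is the color-allowed tree $T$ in $\bar B\to DP$, for which it gives $F=w$ and $F=m_P^2$.

These two functions make $T_{10}$ and $T_{01}$ independent, where the indices are the strangeness of the spectator and of $q$. The remaining first-order term has $T_{00}=-T_{11}=1$ and $T_{10}=T_{01}=0$. It equals the sum of the exchange and color-suppressed diagrams with those same values. Hence $V_6=S_1$ in all three classes.

For $PP$, Table 2 lists thirteen amplitudes from which isospin determines the rest. The indices on $T,C$ are the strangeness of the spectator and of $q$. Those on $E,A,PA$ refer to $q$ and the created pair. Those on $P$ refer to the spectator, the created pair and $q$.

| | Mode | $\hat{\mathcal M}$ |
|---|---|---|
| 1 | $\bar B_d\to\pi^+\pi^-$ | $T_{00}+E_{00}+P_{000}+PA_{00}$ |
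| 2 | $B^-\to\pi^-\pi^0$ | $(T_{00}+C_{00})/\sqrt2$ |
| 3 | $\bar B_d\to K^+K^-$ | $E_{01}+PA_{01}$ |
| 4 | $\bar B_d\to K^0\bar K^0$ | $P_{010}+PA_{01}$ |
| 5 | $B^-\to K^0K^-$ | $P_{010}+A_{01}$ |
| 6 | $\bar B_s\to K^+\pi^-$ | $T_{10}+P_{100}$ |
| 7 | $\bar B_s\to K^0\pi^0$ | $(C_{10}-P_{100})/\sqrt2$ |
| 8 | $\bar B_d\to\pi^+K^-$ | $T_{01}+P_{001}$ |
| 9 | $B^-\to\pi^-\bar K^0$ | $P_{001}+A_{10}$ |
| 10 | $\bar B_d\to\pi^0\bar K^0$ | $(C_{01}-P_{001})/\sqrt2$ |
| 11 | $\bar B_s\to\pi^+\pi^-$ | $E_{10}+PA_{10}$ |
| 12 | $\bar B_s\to K^+K^-$ | $T_{11}+E_{11}+P_{101}+PA_{11}$ |
| 13 | $\bar B_s\to K^0\bar K^0$ | $P_{101}+PA_{11}$ |

*Table 2: Amplitudes in the $b\to u\bar uq$ sector, in terms of the diagrams of Ref. [5] with the phase convention of Ref. [1].*

Appendix A supplies twelve couplings of dimension at most six:

$$
\begin{gathered}
T=\tau w+\tau'm_2^2,\qquad C=\kappa w+\kappa'm_2^2,\qquad E=e\,w,\qquad PA=\alpha\,w,\\
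A=a\,w+a'(m_1^2-m_2^2),\qquad P=\text{any linear function of }m_0^2,m_1^2,m_2^2 .
\end{gathered}
\tag{4.3}
$$

In $T$ and $C$, leg 2 is the emitted meson. The values $P_{000},P_{100},P_{010},P_{001}$ are independent, and $P_{101}=P_{100}+P_{001}-P_{000}$.

To find the rank, set all thirteen amplitudes to zero.

- Rows 2, 6 and 7 give $T_{00}+C_{00}=T_{10}+C_{10}=0$. Since $m_{B_s}^2-m_K^2\neq m_{B_d}^2-m_\pi^2$, this forces $\kappa=-\tau$ and $\kappa'=-\tau'$.
- Rows 8 and 10 then give $\tau'(m_K^2-m_\pi^2)=0$.
- Row 3 gives $e=-\alpha$. Rows 1, 6 and 8 fix $P_{000},P_{100},P_{001}$ in terms of $\tau$.
- Row 13 fixes $\alpha$, row 4 fixes $P_{010}$, and rows 5 and 9 fix $a$ and $a'$.

The kernel is at most one-dimensional, so the rank is at least 11. Eqs. (4.1) and (4.2) bound it by $13-2$, so they are the only relations.

In the $b\to c\bar cq$ sector only $P$ and $PA$ occur, and isospin leaves seven amplitudes. Rows 1, 3, 5, 6 and 8 are independent, so the rank is $5=7-2$.

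### 4.3 Dimension eight

Take $F=w\,m_0^2$ in a diagram of type $f$. The corresponding operator has dimension eight and gives

$$
f_{00}+f_{11}-f_{01}-f_{10}=-\tfrac12\big(m_{B_s}^2-m_{B_d}^2\big)\big(m_{Y_s}^2-m_{Y_d}^2\big)\neq0 .
$$

It violates Eq. (4.1) and does not contribute to Eq. (4.2). The same $F$ in the $PA$ diagram violates Eq. (4.2). Hence $V_8$ is the full isospin space.

Eq. (4.2) is violated in $S_1$, for example by $PA=m_0^2$. It is therefore an artifact of the truncation, and the dimension $2k+6$ in Eq. (3.6) cannot be lowered to six at $k=1$.

## 5 Phenomenology

### 5.1 $B_s\to\pi^+\pi^-$

The operator list of Ref. [1] gives no $b\to c\bar cq$ contribution to either side of Eq. (4.2). In that sector, the only listed operator that can give a vertex with one $B$ and two light mesons is $\mathcal O^{hh}_{19}$. For these two decays it selects $\Sigma_{qq}$, which contains no mesons made of the other two flavors.

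Only the $b\to u\bar uq$ sector is left. The ratio of phase-space and lifetime factors is close to one, so for any values of the couplings

$$
\frac{\mathrm{BR}(B_s\to\pi^+\pi^-)}{\mathrm{BR}(B_d\to K^+K^-)}\simeq\left|\frac{V_{us}}{V_{ud}}\right|^2\left(\frac{m_{B_s}^2-2m_\pi^2}{m_{B_d}^2-2m_K^2}\right)^2\simeq0.06 .
\tag{5.1}
$$

LHCb finds $(6.91\pm0.94)\times10^{-7}$ and $(7.8\pm1.5)\times10^{-8}$ for the two rates, with errors added in quadrature [14]. Their ratio is about 150 times Eq. (5.1).

The missing term is

$$
\langle Q_{qQ}Q_{QQ}^\dagger\Phi_c\Sigma^\dagger\rangle\,\langle\partial_\mu\Sigma\,\partial^\mu\Sigma^\dagger\rangle .
\tag{5.2}
$$

Ref. [1] deliberately postpones penguin operators. However, this one has the same spurions and dimension as those retained, and the data require it.

### 5.2 $B\to K+\eta_c/\eta'/\eta$

Three dimension-six operators from Appendix A.1 contribute to these modes in the $b\to c\bar cs$ sector. They are the $P$ diagram, and the $B\to K$ line multiplied by a light or an $\eta_c$ one-meson loop. They couple to

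$$
\tfrac{2}{\sqrt3}\eta_0-\tfrac1{\sqrt6}\eta_8,\qquad\eta_0,\qquad\eta_c ,
$$

which are linearly independent. The three amplitudes can therefore take any values, whatever the mixing angles. The estimate of the $\eta_c$–$\eta'$ angle in Ref. [1] depends on its operator list and naturalness assumption, and does not follow from the symmetry.

### 5.3 $D\to PP$

A charm decay has two down-type weak legs. The open line joining them has no inert end, so the proof of Eq. (3.3) fails. We neglect $V_{cb}^*V_{ub}$ and take $P=\pi,K,\eta,\eta'$, with $\eta$ and $\eta'$ each having both octet and singlet components. We claim that the relations valid at every dimension are generated by isospin and

$$
\mathcal M(D^0\to K^0\bar K^0)=0 .
\tag{5.3}
$$

Under $d\leftrightarrow s$ the singly Cabibbo-suppressed spurion is odd, $D^0$ is invariant, and $K^0\leftrightarrow\bar K^0$. Every Bose-symmetrized $t\in S_0$ thus vanishes in this channel, as is well known. The two final masses are equal, so $F\,t$ vanishes for every $F$. This proves Eq. (5.3) at all dimensions.

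For completeness, note that polynomial interpolation lets us choose $F$ independently for each ordered triple of isospin multiplets. Appendix A.1 realizes each choice. Up to normalization and CKM factors, the isospin-independent amplitudes with pions and kaons are as follows. A prime denotes interchanged final masses.

| Multiplets | Amplitudes |
|---|---|
| $D;\pi,\pi$ | $\pi^+\pi^-$: $T+E$; $\ \pi^+\pi^0$: $T+C$ |
| $D;K,K$ | $K^+K^-$: $T+E$; $\ K^+\bar K^0$: $T-A$; $\ K^0\bar K^0$: $0$ |
| $D;K,\pi$ | $K^-\pi^+$: $T+E$; $\ \bar K^0\pi^+$: $T+C$; $\ K^+\pi^-$: $T'+E'$; $\ K^+\pi^0$: $A-T'$; $\ K^0\pi^+$: $C+A$ |
| $D_s;K,K$ | $K^+\bar K^0$: $C+A$; $\ K^+K^0$: $T+C$ |
| $D_s;K,\pi$ | $K^0\pi^+$: $A-T$; $\ K^+\pi^0$: $C+A$ |

In each row the nonzero entries are linearly independent.

For a channel with $\eta^{(\prime)}$, multiply the loop $\langle P\rangle$ by the exchange diagram for $D^0$, or by the annihilation diagram for $D^+_{(s)}$. This reaches each channel separately, except that $D^0\to\bar K^0\eta^{(\prime)}$ and $D^0\to K^0\eta^{(\prime)}$ appear with equal weight. The ordinary exchange diagram weights these two by the $d\bar d$ and $s\bar s$ components of $\eta^{(\prime)}$, which differ. This proves the claim.

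The measured $\mathrm{BR}(D^0\to K_SK_S)=(1.41\pm0.05)\times10^{-4}$ [15] corresponds to about a quarter of the $K^+K^-$ amplitude. The neglected CKM factor has relative size $7\times10^{-4}$. No number of derivative operators can therefore describe this mode at tree level, although meson loops do contribute to it [16].

One spurion repairs the model. Treat $\sigma Q_{qQ}$ and $(1-\sigma)Q_{qQ}$ as independent. Every open line then has an end of fixed strangeness, where an insertion gives either $0$ or $t'$. The proof in Sec. 3.2 goes through, and Eq. (3.6) holds for $D\to PP$ as well.

## 6 Conclusions and future directions

We have extended the meson model of weak decays from dimension six to arbitrary dimension. For two-body $B$ decays, the error of a truncation is controlled by $SU(3)$ breaking, even though the momenta are large. Each additional pair of derivatives gains one order in $\epsilon$, until only isospin is left.

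For $\pi$, $K$ and $D$ final states, the general dimension-six Lagrangian spans 50 of the 52 amplitudes allowed at first order. The two missing ones correspond to Eq. (4.2) in its two CKM sectors. In $D\to PP$, one relation beyond isospin persists at every dimension, and the data require a spurion that removes it.

Several questions remain. We have not shown that fourteen is the smallest saturating dimension when $\eta$, $\eta'$ and $\eta_c$ are included, nor listed the dimension-six relations for those modes. Our multi-body statement concerns contact terms and excludes $K\bar K$ pairs. For such pairs, and for vector mesons, Bose symmetry no longer removes the loop $\langle\sigma[P_1,P_2]\rangle$, so further relations may survive.

## A Construction of the operators

### A.1 One operator for each diagram

Take a diagram $t$ without insertions and a monomial $F=\prod_r(m_r^2)^{n_r}$.

Along each open line and loop, replace the mesons alternately by the matching blocks of $M$ and $M^\dagger$, starting with $M$. If the number of mesons is odd, add one extra field: $\Sigma^\dagger$ if the last segment is light, and $\Sigma_H^\dagger$ if it is heavy. Every line now begins and ends on a left-handed index, so the operator is $G$-invariant.

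Put $\partial_\mu$ on the field of leg 1, $\partial^\mu$ on the field of leg 2, and $(-\Box)^{n_r}$ on the field of each leg $r$. None of these three factors has a vacuum value, because leg 0 is a heavy-light field and the other two are differentiated. In the cubic term, each therefore supplies exactly one meson, and the extra fields take their nonzero vacuum values.

The field of leg 0 carries the decaying heavy flavor of the spurion, so it is the one that annihilates the initial meson. The vertex is thus a nonzero multiple of $wF\,t$, symmetrized in the final mesons. Eq. (5.2) is an example.

The three mesons occupy either one or three lines or loops of odd length, so the operator has four or six fields. There are only two open lines, so six fields occur only if $t$ has a one-meson loop. The dimension is $6+2\deg F$ or $8+2\deg F$.

### A.2 Further operators of dimension at most six

With $\Sigma_H$ at its vacuum value, the two-field products $\Phi_c\Sigma^\dagger$ and $\Sigma_H\Phi^\dagger$ are proportional to $h_1=HU^\dagger$ and $h_2=H$ in the $b$ row. They transform identically under $G$. We use

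$$
h_1-h_2=-iH\phi+\dots,\qquad\partial^\mu L_\mu=-i\Box\phi+\tfrac12[\phi,\Box\phi]+\dots
$$

For $\bar B\to PP$, Appendix A.1 gives $F=w$ for every diagram. The other terms in Eq. (4.3) arise as follows.

- Placing $h_1-h_2$ on the $b$ line and $\partial^\mu L_\mu$ on the other line gives $F=m_2^2$ for $T$ and for $C$.
- The product of $h_2$ and $\partial^\mu L_\mu$ gives $F=m_1^2-m_2^2$. It does so for $A$ when they are on different lines, and for $P$ when they are on the same line.
- The quadratic terms of $U^\dagger$ in $HU^\dagger$ and $(\Box H)U^\dagger$ give $F=1$ and $F=m_0^2$ for $P$.

For the tree $T$ in $\bar B\to DP$, placing $\partial^\mu L_\mu$ on the light line gives $F=m_P^2$.

In every other $DP$, $\bar DP$ or $D\bar D$ diagram, the odd line has a heavy segment. Put the extra field there, so that it is $\Sigma_H$ or $\Sigma_H^\dagger$. It cannot supply a $\pi$, $K$ or $D$ meson, so the cubic term for these states is unique even without derivatives. Using no derivative, or one $\Box$ on any leg, gives every linear $F$.

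## References

[1] S. Chakraborty, N. Mahajan and T. S. Roy, *A Phenomenological Model of Mesons for Charged Current Weak Decays*, arXiv:2605.13977.

[2] J. Chakrabortty, S. Chakraborty and S. Karmakar, *Hilbert Series of Pseudoscalar Mesons: Operators and Sum Rules*, arXiv:2608.11118.

[3] M. B. Wise, Phys. Rev. D 45 (1992) R2188; G. Burdman and J. F. Donoghue, Phys. Lett. B 280 (1992) 287; T.-M. Yan et al., Phys. Rev. D 46 (1992) 1148.

[4] D. Zeppenfeld, Z. Phys. C 8 (1981) 77; M. J. Savage and M. B. Wise, Phys. Rev. D 39 (1989) 3346.

[5] M. Gronau, O. F. Hernández, D. London and J. L. Rosner, Phys. Rev. D 50 (1994) 4529.

[6] M. Gronau, O. F. Hernández, D. London and J. L. Rosner, Phys. Rev. D 52 (1995) 6356.

[7] B. Grinstein and R. F. Lebed, Phys. Rev. D 53 (1996) 6344.

[8] Y. Grossman and D. J. Robinson, *SU(3) Sum Rules for Charm Decay*, arXiv:1211.3361.

[9] A. Helset, A. Martin and M. Trott, *The Geometric Standard Model Effective Field Theory*, arXiv:2001.01453.

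[10] C. Aubin, C.-J. D. Lin and A. Soni, *Possible lattice approach to $B\to D\pi(K)$ matrix elements*, arXiv:1111.4686.

[11] H. Weyl, *The Classical Groups*, Princeton University Press (1939).

[12] M. Gavrilova, Y. Grossman and S. Schacht, *The Mathematical Structure of U-Spin Amplitude Sum Rules*, arXiv:2205.12975. For $B\to D\bar D$, see also M. Jung and S. Schacht, arXiv:1410.8396.

[13] B. Bhattacharya, R. Boumris and D. London, *A global analysis of $\bar B\to DP$ and $\bar B\to\bar DP$ decays*, arXiv:2610.20611.

[14] LHCb collaboration, R. Aaij et al., Phys. Rev. Lett. 118 (2017) 081801.

[15] Particle Data Group, S. Navas et al., Phys. Rev. D 110 (2024) 030001.

[16] J. O. Eeg, S. Fajfer and J. Zupan, Phys. Rev. D 64 (2001) 034010.
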